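# Communicating finite-state machines capture first-order logic: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollig, Fortin and Gastin proved that communicating finite-state machines with unbounded FIFO channels are exactly as expressive as existential monadic second-order logic with the happened-before relation. We give a short, self-contained proof. Quantifier elimination reduces the theorem to computing the diagonal $\{x : xRx\}$ of a monotone relation $R$. One extra bit per event certifies that a set avoids this diagonal, and two such certificates determine the diagonal.

## 1. Introduction

**Theorem** (Bollig, Fortin and Gastin [1]). *A set of message sequence charts (MSCs) is accepted by a communicating finite-state machine (CFM) if and only if it is definable in* $\mathrm{EMSO}[\to,\lhd,\le]$. *Both translations are effective.*

There is no bound on channel capacity or on the number of variables.

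**Previous work.** Earlier results assumed bounded channels [8, 9, 10], omitted the happened-before relation $\le$ [5], or allowed only two first-order variables [4]. The proof in [1] translates first-order logic (FO) into a star-free propositional dynamic logic (PDL), and translates that logic into CFMs. The journal version [2], which also treats infinite MSCs, and Fortin's thesis [7] likewise go through star-free PDL. Fortin [6] generalized the logical half of the argument to linear orders with interval-preserving relations. I know of no other route to the theorem.

**What is new.** The contribution is the proof, and its main new step is Lemma 3. A monotone pointer is redirected into the set that the machine has guessed. Any wrong guess then creates a fixed point, which a two-colouring rules out. This certifies only one inclusion, but our relations are closed under a duality that supplies the other. The resulting simplifications are as follows.

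| Task | In [1, §§3.3, 4.2] | Here |
|---|---|---|
| Negation | Monotonicity lemmas, an interval lemma, and a decomposition of each complement into a union of paths | Pass to the dual relation |
| Existential quantifier | The interval lemma and a case distinction over extreme endpoints | Final segments are nested, and so are initial segments |
| Loops (diagonals) | A four-colour construction with an interleaving argument; a reduction of general loops to comparisons; a transducer that tracks these comparisons using three auxiliary loops | Lemma 3, applied twice |

**Borrowed ideas.** Transporting labels along pointers, and two-colouring a functional graph to exclude fixed points, come from [1, 3]. Placing the processes end to end is suggested in [6]. Lemma 2 is an explicit form of Simon's quantifier elimination for monotone relations [11, Proposition 4.1], and is related to the interval argument of [1]. The least-counterexample step in Lemma 3 is the argument of the Knaster–Tarski theorem. None of these results is assumed.

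Sections 2–5 contain the whole proof and use only elementary facts about finite automata. Section 6 is not needed for the theorem. It shows that the same argument gives the PDL and three-variable results of [1], and the extension to infinite MSCs.

## 2. Definitions and basic constructions

Fix finite nonempty sets $P$ of processes and $\Sigma$ of labels. An **MSC** is a finite nonempty set $E$ of events, each with a process and a label, together with two relations.

- The set $E_p$ of events of process $p$ is linearly ordered, and $\to$ is the union of the successor relations of these orders.
- The message relation $\lhd$ joins events of different processes, and each event belongs to at most one message. Channels are FIFO: for $p\ne q$, the relation $\lhd_{pq}={\lhd}\cap(E_p\times E_q)$ is a strictly increasing partial function.

The relation ${\to}\cup{\lhd}$ must be acyclic. Its reflexive transitive closure is $\le$.

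**FO** has the atoms $p(x)$, $a(x)$, $x=y$, $x\to y$, $x\lhd y$ and $x\le y$, where $p\in P$ and $a\in\Sigma$. An **EMSO** sentence has the form $\exists X_1\dots\exists X_n\,\varphi$, where $\varphi$ is first-order and may also use atoms $x\in X_i$.

A **CFM** has a finite set of messages and, for each process, a finite transition system with an initial state. Each transition carries a label. It is internal, or sends a message to a specified process, or receives a message from a specified process. A run assigns to each event a transition with the matching label, kind and partner process. Along each process, these transitions must form a path from the initial state. The two ends of each $\lhd$-edge must carry the same message. The run accepts if the tuple of last states belongs to a given set. A process without events stays in its initial state.

**A linear order.** Order $P$ arbitrarily and list the events process by process, keeping the order within each process. Call the resulting linear order $\prec$. It need not extend $\le$. From now on, *min*, *max*, *increasing* and *segment* refer to $\prec$.

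A condition on an MSC and sets $X_1,\dots,X_k\subseteq E$ is **recognizable** if some CFM over $\Sigma\times\{0,1\}^k$ accepts exactly when it holds, the extra bits encoding the sets. A set-valued expression $t(X_1,\dots,X_k)$ is **computable** if the condition $Z=t(X_1,\dots,X_k)$ is recognizable.

**Lemma 1.**

(a) *Recognizable conditions are closed under conjunction and existential set quantification. Hence computable expressions are closed under substitution, and equations between them are recognizable.*

(b) *Read the events in the order $\prec$ as a word, each letter recording the process, label and bits. Every regular property of this word is recognizable. In particular, the Boolean operations on sets are computable.*

(c) *The image $\lhd_{pq}(Y)$ and the preimage $\lhd_{pq}^{-1}(Y)$ are computable.*

*Proof.* (a) Take the product of two machines, or guess the quantified bits. For substitution and equations, guess the intermediate sets.

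(b) Take a deterministic word automaton with state set $Q$. Each process computes the map $Q\to Q$ induced by its own part of the word. The acceptance condition composes these maps.

(c) To check $Z=\lhd_{pq}(Y)$, each send on channel $(p,q)$ transmits its $Y$-bit, and the receiver compares it with its own $Z$-bit. Every event that is not a receive on this channel checks that its $Z$-bit is $0$. For the preimage, each send on the channel transmits its $Z$-bit, which the receiver compares with its $Y$-bit. Every event that is not such a send checks that its $Z$-bit is $0$. ∎

## 3. Eliminating quantifiers

A relation $R\subseteq E\times E$ is **monotone** if
$$x'\preceq x,\quad xRy,\quad y\preceq y'\qquad\Longrightarrow\qquad x'Ry'.$$
Its *rows* $xR=\{y: xRy\}$ are then final segments that shrink as $x$ grows. Its *columns* $Ry=\{x: xRy\}$ are initial segments that grow with $y$. Define the **dual** and the **diagonal** of $R$ by
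$$xR^\dagger y\iff\text{not }yRx,\qquad\qquad \operatorname{diag}R=\{x: xRx\}.$$

A **link** is a strictly increasing partial function on $E$. We write $\cdot$ for the product of relations, read from left to right. Thus, for a link $m$, we have $x\,(R\cdot m\cdot S)\,y$ iff some $u\in\operatorname{dom}m$ satisfies $xRu$ and $m(u)\,S\,y$. If $R$ and $S$ are monotone, so are $R^\dagger$ and $R\cdot m\cdot S$.

In every MSC, the following terms therefore denote sets, links and monotone relations, respectively:
$$
\begin{aligned}
U&::=\ p\ \mid\ a\ \mid\ \neg U\ \mid\ U\cap U\ \mid\ \operatorname{diag}R\\
m&::=\ {\to}\ \mid\ \lhd_{pq}\ \mid\ \mathrm{id}_U\\
R&::=\ {\prec}\ \mid\ \top\ \mid\ R^\dagger\ \mid\ R\cdot m\cdot R .
\end{aligned}
$$
Here $p$ and $a$ denote the events with that process or label, $\neg$ is complement, $\mathrm{id}_U$ is the identity on $U$, and $\top=E\times E$. Note that ${\preceq}={\prec^\dagger}$ and $E=\operatorname{diag}\top$ are terms.

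**Lemma 2.** *Every FO formula with free variables among $x_1,\dots,x_k$, where $k\ge1$, is equivalent over MSCs to a positive Boolean combination of atoms $U(x_i)$ and $x_iRx_j$, where $U$ and $R$ are terms.*

*Proof.* The negation of such an atom is again such an atom, by $\neg$ and $\dagger$. So it suffices to treat atomic formulas and existential quantification.

*Atomic formulas.* The atoms $p(x)$ and $a(x)$ already have the required form. For a link $m$, we have $m(x)=y$ iff
$$x\,({\preceq}\cdot m\cdot{\preceq})\,y\ \ \wedge\ \ \neg\,x\,({\prec}\cdot m\cdot{\preceq})\,y\ \ \wedge\ \ \neg\,x\,({\preceq}\cdot m\cdot{\prec})\,y .$$
Indeed, the first conjunct gives some $u\succeq x$ with $m(u)\preceq y$, and the other two force $u=x$ and $m(u)=y$. The converse holds because $m$ is strictly increasing. This handles $=$ (which is $\mathrm{id}_E$), $\to$, and ${\lhd}=\bigcup\lhd_{pq}$.

Next, $x\le y$ holds iff, for some pairwise distinct processes $p_1,\dots,p_r$ with $r\ge1$,
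$$p_1(x)\ \wedge\ p_r(y)\ \wedge\ x\,({\preceq}\cdot\lhd_{p_1p_2}\cdot{\preceq}\cdots\lhd_{p_{r-1}p_r}\cdot{\preceq})\,y .$$
This formula implies $x\le y$ because each of its $\preceq$-steps stays within one process. Conversely, a path from $x$ to $y$ with the fewest messages never returns to a process it has left: by acyclicity, such a detour could be replaced by $\to$-edges.

*Existential quantification.* Consider $\exists y\,\psi$, with $y$ distinct from the $x_i$. By induction, write $\psi$ as a disjunction of conjunctions of atoms, and treat each conjunction separately. Move the atoms without $y$ outside the quantifier. Replace each $yRy$ by $(\operatorname{diag}R)(y)$, and merge the unary atoms into one atom $U(y)$, taking $U=E$ if there are none. Add the true atoms $x_1\top y$ and $y\top x_1$. What remains is
$$\exists y\,\Big(U(y)\wedge\bigwedge_i u_iR_i\,y\wedge\bigwedge_j y\,S_jv_j\Big),$$
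where both index sets are nonempty and $u_i,v_j\in\{x_1,\dots,x_k\}$. This is equivalent to
$$\bigwedge_{i,j}\ u_i\,(R_i\cdot\mathrm{id}_U\cdot S_j)\,v_j .$$
The first formula clearly implies the second. Conversely, the rows $u_iR_i$ are final segments, so one of them is contained in all the others. Likewise, one of the columns $S_jv_j$ is contained in all the others. A witness for this pair $(i,j)$ is a witness for the first formula. ∎

## 4. Pointers and the diagonal certificate

For a monotone relation $R$ and a set $X\subseteq E$, define two partial functions, the **pointers** of $R$:
$$\mathrm{first}_R^X(x)=\min(xR\cap X),\qquad\qquad \mathrm{last}_R^X(y)=\max(Ry\cap X).$$
Each is undefined when the set in question is empty.

**Lemma 3 (diagonal certificate).** *Let $R$ be monotone, let $X\subseteq E$, and put $g=\mathrm{first}_R^X$. Then*
$$X\cap\operatorname{diag}R=\emptyset\quad\iff\quad\text{some }Y\subseteq E\text{ satisfies }\ Y=X\setminus g^{-1}(Y).$$

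*Proof.* Suppose that $X$ avoids the diagonal. If $x\in X$ and $g(x)$ is defined, then $g(x)\succ x$, since $xRg(x)$ and $g(x)\preceq x$ would give $xRx$. So we can define $Y\subseteq X$ from right to left: put $x\in X$ into $Y$ unless $g(x)$ is defined and already in $Y$.

Suppose instead that $X$ meets the diagonal, and let $x=\min(X\cap\operatorname{diag}R)$. Since $x\in xR\cap X$, the event $y=g(x)$ exists, lies in $X$, and satisfies $y\preceq x$ and $xRy$. Monotonicity gives $yRy$, so $y=x$ by minimality. At this fixed point of $g$, the equation would say $x\in Y\iff x\notin Y$. ∎

To use the certificate, a CFM must be able to follow pointers. These decompose along the terms.

**Lemma 4.** *For monotone relations $R,S$ and a link $m$, the following equalities of partial functions hold:*
$$
\begin{aligned}
\mathrm{first}^X_{R\cdot m\cdot S}&=\mathrm{first}_S^X\circ m\circ\mathrm{first}_R^{\operatorname{dom}m},\\
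\mathrm{last}^X_{R\cdot m\cdot S}&=\mathrm{last}_R^X\circ m^{-1}\circ\mathrm{last}_S^{\operatorname{ran}m},\\
\mathrm{first}^X_{R^\dagger}&=\mathrm{first}_\prec^X\circ\mathrm{last}_R^E\ \text{ on }\operatorname{dom}\mathrm{last}_R^E,\quad\text{and }\ \mathrm{first}_\top^X\text{ elsewhere},\\
\mathrm{last}^X_{R^\dagger}&=\mathrm{last}_\prec^X\circ\mathrm{first}_R^E\ \text{ on }\operatorname{dom}\mathrm{first}_R^E,\quad\text{and }\ \mathrm{last}_\top^X\text{ elsewhere}.
\end{aligned}
$$

*Proof.* The row of $R\cdot m\cdot S$ at $x$ is the union of the rows $m(u)S$ over $u\in xR\cap\operatorname{dom}m$. These rows shrink as $u$ grows. So the union is the row given by the least such $u$, and is empty if there is no such $u$. This proves the first equality.

The row of $R^\dagger$ at $x$ is the complement of the initial segment $Rx$. It equals $\{y: y\succ\max Rx\}$ if $Rx\neq\emptyset$, and $E$ otherwise. This proves the third equality.

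The other two follow by reversing the order and exchanging rows with columns. ∎

## 5. Proof of the theorem

Call a partial function $f$ on events **traceable** if $f^{-1}(Y)$ is computable, as an expression in $Y$ and any set parameters of $f$. Its domain $f^{-1}(E)$ is then computable. By Lemma 1(a,b), traceable functions are closed under composition, under definition by cases on a computable set, and under substitution of computable sets for parameters.

**Lemma 5.** *Every set term $U$ is computable. For every link term $m$, both $m$ and $m^{-1}$ are traceable. For every relation term $R$, both $\mathrm{first}_R^X$ and $\mathrm{last}_R^X$ are traceable, with $X$ as a parameter.*

*Proof.* We use simultaneous induction on terms.

*Links.* For $\lhd_{pq}$, use Lemma 1(c). For $\to$, compare neighbouring letters, using Lemma 1(b). The image and preimage of $Y$ under $\mathrm{id}_U$ are both $U\cap Y$.

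*The relations $\prec$ and $\top$.* For each of their pointers $f$, the condition $Z=f^{-1}(Y)$ is regular, so Lemma 1(b) applies. For $\mathrm{first}_\prec^X$, scan from right to left and remember whether the most recently seen element of $X$ was in $Y$. For $\mathrm{first}_\top^X$, the condition says that $Z=E$ if $\min X$ exists and lies in $Y$, and that $Z=\emptyset$ otherwise. The pointers $\mathrm{last}$ are symmetric.

*The relations $R^\dagger$ and $R\cdot m\cdot S$.* Apply Lemma 4 and the closure properties above.

*Sets.* The cases $p$, $a$, $\neg$ and $\cap$ follow from Lemma 1(a,b). For $\operatorname{diag}R$, note that $\operatorname{diag}R^\dagger$ is its complement. Hence
$$Z=\operatorname{diag}R\quad\iff\quad (\neg Z)\cap\operatorname{diag}R=\emptyset\ \text{ and }\ Z\cap\operatorname{diag}R^\dagger=\emptyset .$$
By Lemma 3, this holds iff there are sets $Y_0,Y_1$ with
$$Y_0=(\neg Z)\setminus\big(\mathrm{first}_R^{\neg Z}\big)^{-1}(Y_0)\qquad\text{and}\qquad Y_1=Z\setminus\big(\mathrm{first}_{R^\dagger}^{Z}\big)^{-1}(Y_1).$$
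The pointers of $R$ are traceable by induction, and those of $R^\dagger$ are then traceable by Lemma 4. So the condition is recognizable by Lemma 1(a). ∎

**From EMSO to CFMs.** Given $\exists X_1\dots\exists X_n\,\varphi$, regard $\varphi$ as an FO sentence over the labels $\Sigma\times\{0,1\}^n$. Apply Lemma 2 with one dummy free variable $x$. Replacing each $xRx$ by $(\operatorname{diag}R)(x)$ turns the result into a single atom $U(x)$. Since $E\ne\emptyset$, the sentence $\varphi$ holds iff $U=E$. This condition is recognizable by Lemma 5, and Lemma 1(a) removes $X_1,\dots,X_n$.

**From CFMs to EMSO.** Existentially quantify one set for each transition. A first-order formula then says that:

- these sets partition $E$, and each transition matches its event;
- the first transition of each process starts in the initial state;
- states agree along $\to$, and messages agree along $\lhd$;
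- the tuple of last states is accepting.

All the constructions are effective. This proves the theorem. ∎

## 6. Two complements

### 6.1 Star-free PDL and three variables

We recall the logic $\mathrm{PDL}_{\mathsf{sf}}[\mathsf{Loop}]$ of [1]. A *path* is a product of steps of the following kinds:

- $\to$, $\lhd_{pq}$, and their converses;
- $\mathsf{jump}_{pq}=E_p\times E_q$, for any $p,q\in P$;
- tests $\varphi?$, denoting the identity on the events that satisfy the event formula $\varphi$;
- $\xrightarrow{\varphi}$ and $\xleftarrow{\varphi}$, which move strictly forward or backward within a process, provided all events strictly in between satisfy $\varphi$.

*Event formulas* are Boolean combinations of $p$, $a$, $\langle\pi\rangle\varphi$ and $\mathsf{Loop}(\pi)$. The last two say that the path $\pi$ leads to an event satisfying $\varphi$, and that it leads back to the current event. *Sentences* are Boolean combinations of statements "some event satisfies $\varphi$".

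**Corollary** ([1]). *FO formulas with zero, one or two free variables are equivalent, respectively, to sentences, event formulas, or finite unions of intersections of paths.*

*Proof.* We may use finite unions of paths freely, since unions distribute out of products, $\langle\cdot\rangle$ and $\mathsf{Loop}$. The converse of a path is a path. The relations $\top=\bigcup_{p,q}\mathsf{jump}_{pq}$ and ${\prec}={\xrightarrow{\mathit{true}}}\cup\bigcup_{p<q}\mathsf{jump}_{pq}$ are unions of paths, and hence so are $\succ$ and $\preceq$.

We show by induction on terms that sets are event formulas, links are paths, and $R$, $\mathrm{first}_R^\varphi$ and $\mathrm{last}_R^\varphi$ are unions of paths for every event formula $\varphi$. The basic pointers are
$$
\begin{aligned}
\mathrm{first}_\top^\varphi&=\top\cdot(\varphi\wedge\neg\langle\succ\rangle\varphi)?\,,\\
\mathrm{first}_\prec^\varphi&={\xrightarrow{\neg\varphi}}\cdot\varphi?\ \cup\ \bigcup_{p<q}\Big(\neg\langle\xrightarrow{\mathit{true}}\rangle\varphi\wedge\bigwedge_{p<r<q}\neg\langle\mathsf{jump}_{pr}\rangle\varphi\Big)?\cdot\mathsf{jump}_{pq}\cdot\big(\varphi\wedge\neg\langle\xleftarrow{\mathit{true}}\rangle\varphi\big)?
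\end{aligned}
$$
and their mirror images. Lemma 4 gives all other pointers, since the domain of $\pi$ is $\langle\pi\rangle\mathit{true}$ and case distinctions are unions guarded by tests. Moreover, $R=\mathrm{first}_R^{\mathit{true}}\cdot{\preceq}$ and $\operatorname{diag}R=\mathsf{Loop}(R)$. The remaining cases are immediate.

Now apply Lemma 2. With at most one free variable, it yields a single set term, as in Section 5. With free variables $x,y$, express $U(x)$ by $U?\cdot\top$, express $U(y)$ by $\top\cdot U?$, and express $yRx$ by the converse of $R$. The atoms $xRx$ and $yRy$ count as unary. Finally, take a disjunctive normal form. ∎

Conversely, writing out the semantics translates this logic into FO with three variable names, even when Boolean operations on paths are allowed. So every FO formula with at most two free variables is equivalent over MSCs to a three-variable formula. By the theorem, every star-free PDL sentence also has an equivalent CFM.

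### 6.2 Infinite MSCs

Now let each process be finite or of order type $\omega$, as in [2]. Acceptance is a positive Boolean combination of conditions "$p$ is finite and ends in state $s$" and "$p$ visits $s$ infinitely often". *The theorem still holds.*

These acceptance conditions are first-order properties of a run, so CFMs translate into EMSO as before. Lemma 1(a,c) and Lemma 2 did not use finiteness. Three changes are needed.

**Change to Lemma 1(b).** Every monadic second-order (MSO) property of the labelled order $(E,\prec)$ is recognizable. Here we use two classical facts.

- An MSO property of an ordered sum of a fixed finite number of labelled linear orders is a Boolean combination of MSO properties of the summands [13].
- MSO properties of finite words and of $\omega$-words are recognized by finite automata and Büchi automata, respectively [12].

Push the negations into the properties of the summands. Each process runs nonblocking automata for its own properties in parallel, and the acceptance condition takes the resulting positive combination.

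**Change to Lemma 3.** The order $\prec$ is a well-order, so the least-counterexample argument is unchanged. In the other direction, the edges $\{x,g(x)\}$ with $x\in X$ form a forest, because $g$ is a partial function with $g(x)\succ x$ on $X$. Each tree has at most one vertex where $g$ is undefined. Two-colour each tree and put one colour class into $Y$, choosing the class of that vertex if it exists.

**Change to Lemma 5.** Columns need not have maxima, so we use a different induction hypothesis for relation terms:

> For every MSO formula $\psi(Z)$ over $(E,\prec)$, possibly with further set parameters, the sets $\{x:\psi(xR)\}$ and $\{y:\psi(Ry)\}$ are computable.

This holds for $\prec$ and $\top$ by the first change. It passes from $R$ to $R^\dagger$, whose rows and columns are the complements of the columns and rows of $R$. It makes $\mathrm{first}_R^X$ traceable, so sets and links are handled as before. It remains to treat $R\cdot m\cdot S$.

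*Rows.* The row at $x$ satisfies $\psi$ iff either $xR\cap\operatorname{dom}m$ is empty and $\psi(\emptyset)$ holds, or its minimum lies in the computable set $m^{-1}(\{v:\psi(vS)\})$. This is an MSO property of $xR$ with computable parameters, so the hypothesis for $R$ applies.

*Columns.* For the column at $y$, put $T=Sy\cap\operatorname{ran}m$. If $T$ is empty or has a maximum, use the symmetric description.

Otherwise, let $q$ be the last process that meets $T$, and put $I_q=\bigcup_{p\le q}E_p$. The initial segment $Sy$ contains infinitely many events of $E_q$, so it contains $I_q$. Hence $T=I_q\cap\operatorname{ran}m$, and the column at $y$ is
$$K_q=\{x:\ xR\cap m^{-1}(I_q)\neq\emptyset\}.$$
The finitely many sets $K_q$ do not depend on $y$, and they are computable by the hypothesis for $R$. Thus "the column at $y$ satisfies $\psi$" is an MSO property of $Sy$ with computable parameters, and the hypothesis for $S$ applies. ∎
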